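\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\SSS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \textit{#2.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
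\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Phase-field fracture of piezoelectric solids]{Phase-field fracture of piezoelectric solids: loss of impermeability, relaxation and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{piezoelectricity, brittle fracture, $\Gamma$-convergence, phase-field approximation, Neumann sieve, generalized special functions of bounded deformation}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We determine the $\Gamma$-limit of the phase-field energy used to simulate electrically impermeable cracks in piezoelectric solids. In every dimension $n\ge2$, and for arbitrary anisotropy, the limit is the Griffith energy with \emph{permeable} cracks. The same functional is the relaxation of the sharp impermeable model, which can fail to have a minimizer. In anti-plane shear we find, at piecewise regular displacements, a different law: the voltage across the crack is bounded by a multiple of the slip.
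\end{abstract}

\section{Introduction}

In linear piezoelectricity the state of a body $\Om\subset\R^n$ consists of a displacement $u$ and an electric potential $\phi$. At equilibrium, the integral of the enthalpy
\begin{equation}\label{H}
H(e(u),\nabla\phi)=\tfrac12\C e(u)\cdot e(u)+\PP e(u)\cdot\nabla\phi-\tfrac12\kappa\nabla\phi\cdot\nabla\phi
\end{equation}
is minimal in $u$ and maximal in $\phi$. If the body contains a crack $K$, an electrical condition has to be chosen on its faces. Across a \emph{permeable} crack \cite{Parton} the potential is continuous. Across an \emph{impermeable} crack \cite{Pak,SKBW} it may jump, and the normal component of the electric displacement $D=\PP e(u)-\kappa\nabla\phi$ vanishes. Intermediate laws were proposed in \cite{HaoShen,Landis}. The choice affects the predicted failure load and has long been debated.

In the variational theory of Francfort and Marigo \cite{FM}, an impermeable crack has the energy
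\begin{equation}\label{sharp}
\sup_{\phi\in H^1(\Om\setminus K)}\int_{\Om\setminus K}H(e(u),\nabla\phi)\,dx+\gamma\,\HH^{n-1}(K),
\end{equation}
where we omit the boundary conditions. Simulations replace it by the phase-field energy
\begin{equation}\label{pf}
\sup_{\phi\in H^1(\Om)}\int_\Om(v^2+\eta_\e)H(e(u),\nabla\phi)\,dx+\gamma\int_\Om\Big(\frac{(1-v)^2}{4\e}+\e|\nabla v|^2\Big)dx,
\end{equation}
with $\eta_\e=o(\e)$; see \cite{AA}, and \cite{MWH,WBL} for related models. Without the electric field, this replacement is justified by $\Gamma$-convergence. The scalar case is due to Ambrosio and Tortorelli \cite{AT}. Linearized elasticity was treated by Chambolle \cite{Ch}, by Iurlano \cite{Iur} and, without integrability assumptions, by Chambolle and Crismale \cite{CC19}. Couplings with a fluid pressure were analysed in \cite{CVG,BS}, for a pressure law given in advance. In \eqref{pf} the second field is instead an unknown, which is maximized and which feels the crack. The agreement of \eqref{pf} with \eqref{sharp} has been tested numerically \cite{AA}, but we know of no result that identifies the $\Gamma$-limit of \eqref{pf}, in any dimension.

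We solve this problem here, and the answer is not \eqref{sharp}. The energies \eqref{pf} $\Gamma$-converge to
\begin{equation}\label{perm}
\max_{\phi\in H^1(\Om)}\int_\Om H(e(u),\nabla\phi)\,dx+\gamma\,\HH^{n-1}(J_u),
\end{equation}
which is the energy of a permeable crack. This holds for a large class of degradation functions, however small the permittivity of the broken material is. Minimizers converge, together with their electric fields. The cause lies in the sharp model: \eqref{sharp} is not lower semicontinuous, and its relaxation is \eqref{perm}. Hence no approximation scheme can have \eqref{sharp} as its $\Gamma$-limit for the convergence in measure.

The mechanism is the following. Small holes in a crack restore conduction at a negligible cost in area, as in the Neumann sieve \cite{Dam,Mur}, but they also transmit stress. We therefore bridge the crack by thin ligaments, placed orthogonally to the jump of $u$ so that they only bend. A ligament of aspect ratio $t$ has conductance of order $t$ and stiffness of order $t^3$. If the ligaments are a distance $\ell$ apart and $t=\sqrt\ell$, then the conductance $t/\ell$ per unit area diverges, while the stiffness $t^3/\ell$ vanishes. That a structure can conduct well and still be soft is familiar from the theory of composites \cite{GT}. The point here is that such a structure can be inserted into any crack, with almost no extra surface and without creating interpenetration.

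Bending is not available for scalar displacements. In Section \ref{sec:app} we show that in anti-plane shear the limit obeys a different crack-face law, namely $H([u],[\phi])\ge0$. That result is proved at piecewise regular displacements only. The same section treats the intermediate laws and gives an example of non-existence. Two known results on $GSBD^2$ are stated in the Appendix.

\section{Notations and preliminaries}

We write $|A|$ for the Lebesgue measure of $A$ and $1_A$ for its indicator function. A rigid motion is an affine map with skew-symmetric gradient. The space $GSBD^2(\Om)$ was introduced by Dal Maso \cite{DM}. Its elements have an approximate strain $e(u)\in L^2$, a rectifiable jump set $J_u$ of finite $\HH^{n-1}$ measure with normal $\nu$ and jump $[u]$, and a trace on $\partial\Om$. For a compact set $K$, we write $\phi\in H^1_{loc}(\overline\Om\setminus K)$ if $\phi\in H^1(\Om\cap B)$ for every ball $B$ whose closure misses $K$. The parameter $\e$ runs through an arbitrary sequence tending to $0$, and subsequences are not relabelled.

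\subsection{Settings of the problem}

Let $n\ge2$ and let $\Om\subset\R^n$ be a bounded connected Lipschitz open set. A Lipschitz displacement $u_0:\R^n\to\R^n$ is prescribed on $\partial_D\Om$, and a potential $\phi_0\in H^1(\Om)$ on $\partial_E\Om$. Both sets are nonempty and relatively open in $\partial\Om$.

We impose the geometric condition of \cite{CC19}. Up to an $\HH^{n-1}$-null set, $\partial\Om$ is the disjoint union of $\partial_D\Om$ and of a relatively open set with the same relative boundary. Moreover, for some $x_0$,
\[
x_0+(1-\delta)(\partial_D\Om-x_0)\subset\Om\qquad\text{for all small }\delta>0 .
\]
This condition is used only through Theorem \ref{thm:dens}.

The tensors $\C,\PP,\kappa$ in \eqref{H} are bounded measurable functions of $x$, and this dependence is not displayed. We assume that $\C$ and $\kappa$ are symmetric and uniformly positive definite, on symmetric matrices and on vectors respectively. The degraded enthalpy and the surface energy are
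\begin{gather*}
H_\e(v,M,g):=\tfrac12a_\e(v)\,\C M\cdot M+c_\e(v)\,\PP M\cdot g-\tfrac12b_\e(v)\,\kappa g\cdot g,\\
\SSS_\e(v):=\int_\Om\Big(\frac{W(v)}\e+\e|\nabla v|^2\Big)dx .
\end{gather*}

\begin{assumption}[On the degradation functions]\label{ass}
The functions $a,b_\e,c_\e,W$ are continuous on $[0,1]$, and:
\begin{itemize}
\item[1)] $a_\e=a+\eta_\e$, where $a(0)=0$, $a(1)=1$, $a>0$ on $(0,1]$, and $0<\eta_\e=o(\e)$;
\item[2)] $0<b_\e\le L$ and $c_\e^2\le L\,a_\e b_\e$ for a constant $L$;
\item[3)] $b_\e(v)\to1$ and $c_\e(v)\to1$ as $(\e,v)\to(0,1)$;
\item[4)] $W(1)=0$ and $W>0$ on $[0,1)$.
\end{itemize}
\end{assumption}

\begin{remark}
The impermeable model \eqref{pf} corresponds, after normalization, to $a_\e=b_\e=c_\e=v^2+\eta_\e$. The permeable model has $b_\e=1$ instead, and a crack filled with air has $b_\e(0)$ equal to a small constant. No uniform positive lower bound on $b_\e(0)$ is required.
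\end{remark}

Set $\gamma:=4\int_0^1\sqrt{W}$ and
\begin{gather*}
\Phi:=\{\phi\in H^1(\Om):\phi=\phi_0\text{ on }\partial_E\Om\},\\
X:=\{(u,v)\in H^1(\Om;\R^n)\times H^1(\Om;[0,1]):u=u_0\text{ and }v=1\text{ on }\partial_D\Om\}.
\end{gather*}
For $(u,v)\in X$ the phase-field energy is
\[
\F_\e(u,v):=\max_{\phi\in\Phi}\LL_\e(u,v,\phi),\qquad
\LL_\e(u,v,\phi):=\int_\Om H_\e(v,e(u),\nabla\phi)\,dx+\SSS_\e(v),
\]
and $\F_\e:=+\infty$ outside $X$. For $u\in GSBD^2(\Om)$ let $J^D_u:=J_u\cup\{x\in\partial_D\Om:u(x)\ne u_0(x)\}$. The \emph{permeable energy} is
\[
\F(u):=\E(u)+\gamma\,\HH^{n-1}(J^D_u),\qquad \E(u):=\max_{\phi\in\Phi}\int_\Om H(e(u),\nabla\phi)\,dx,
\]
with $\F:=+\infty$ outside $GSBD^2(\Om)$. The maximizer is unique and is denoted by $\phi_u$. Note that $\E(u_j)\to\E(u)$ whenever $e(u_j)\to e(u)$ in $L^2$.

A \emph{configuration} is a pair $(u,K)$ such that $K\subset\overline\Om$ is compact, $\HH^{n-1}(K)<\infty$, $u\in GSBD^2(\Om)\cap H^1_{loc}(\overline\Om\setminus K;\R^n)$, and $u=u_0$ on $\partial_D\Om\setminus K$. Its \emph{impermeable energy} is
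\[
\G(u,K):=\sup_{\phi\in\Phi(K)}\int_{\Om\setminus K}H(e(u),\nabla\phi)\,dx+\gamma\,\HH^{n-1}(K),
\]
where $\Phi(K):=\{\phi\in H^1_{loc}(\overline\Om\setminus K):\nabla\phi\in L^2,\ \phi=\phi_0\text{ on }\partial_E\Om\setminus K\}$. Since $\Phi\subset\Phi(K)$, and $J_u^D\subset K$ up to a null set,
\begin{equation}\label{GF}
\G(u,K)\ge\F(u).
\end{equation}
We write $(u,K)\in\Pol$ if, in addition, $u\in W^{1,\infty}(\Om\setminus K;\R^n)$ and $K$ is a finite union of compact convex $(n-1)$-dimensional polytopes contained in $\Om$. We write $(u,K)\in\Reg$ if these polytopes are pairwise disjoint simplexes.

\subsection{Main Theorems}

\begin{theorem}\label{thm:gamma}
With respect to convergence in measure, $\F_\e$ $\Gamma$-converges to the functional equal to $\F(u)$ if $v=1$ a.e., and to $+\infty$ otherwise. That is:
\begin{itemize}
\item[a)] if $(u_\e,v_\e)\to(u,v)$ in measure and $\liminf\F_\e(u_\e,v_\e)<\infty$, then $v=1$ a.e. and $\F(u)\le\liminf\F_\e(u_\e,v_\e)$;
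\item[b)] for every $u\in GSBD^2(\Om)$ there are $(u_\e,v_\e)\to(u,1)$ in measure with $\F_\e(u_\e,v_\e)\to\F(u)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:relax}
The relaxation of $\G$ is $\F$. More precisely:
\begin{itemize}
\item[a)] if $(u_j,K_j)$ are configurations and $u_j\to u$ in measure, then $\F(u)\le\liminf\G(u_j,K_j)$;
\item[b)] for every $u\in GSBD^2(\Om)$ there are $(u_j,K_j)\in\Pol$ with $u_j\to u$ in measure, $e(u_j)\to e(u)$ in $L^2$, and $\G(u_j,K_j)\to\F(u)$;
\item[c)] if $(u,K)\in\Reg$ and $\HH^{n-1}(K\setminus J_u)=0$, one can also require $\HH^{n-1}(K_j\triangle K)\to0$. If moreover $[u]\cdot\nu\ge0$ on $K$, one can require $[u_j]\cdot\nu\ge0$ on $K_j$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:min}
The functionals $\F_\e$ and $\F$ have minimizers, and $\min\F_\e\to\min\F=\inf\G$. Let $(u_\e,v_\e)$ minimize $\F_\e$, and let $\phi_\e$ be the corresponding potential. Along a subsequence there are a Caccioppoli partition $(P_j)$ of $\Om$, rigid motions $w^j_\e$ and a minimizer $u$ of $\F$ such that $u_\e-w_\e^j\to u$ a.e. in $P_j$, $\SSS_\e(v_\e)\to\gamma\HH^{n-1}(J_u^D)$, and
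\[
\sqrt{a_\e(v_\e)}\,e(u_\e)\to e(u),\qquad \sqrt{b_\e(v_\e)}\,\nabla\phi_\e\to\nabla\phi_u\qquad\text{strongly in }L^2(\Om).
\]
In particular the electric displacements $c_\e(v_\e)\PP e(u_\e)-b_\e(v_\e)\kappa\nabla\phi_\e$ converge in $L^2$ to that of the permeable problem.
\end{theorem}

\begin{remark}
These are statements about energy minimization with a free crack, in the geometrically linear theory. They do not concern a crack prescribed in advance, nor the critical points found by alternate minimization.
\end{remark}

Theorem \ref{thm:gamma} a) is proved in Section \ref{sec:inf}. Section \ref{sec:sup} contains the main construction, followed by the proofs of Theorem \ref{thm:gamma} b) and Theorem \ref{thm:relax}. Theorem \ref{thm:min} is proved in Section \ref{sec:min}.

\section{Liminf inequality}\label{sec:inf}

By Assumption \ref{ass} we have $|c_\e|\le L\sqrt{a_\e}$. Testing with $\phi_0$ and absorbing the coupling term by Young's inequality gives
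\begin{equation}\label{coerc}
\F_\e(u,v)\ge\frac1C\int_\Om a_\e(v)|e(u)|^2dx+\SSS_\e(v)-C .
\end{equation}
The next proposition is purely mechanical and its proof follows known lines. The cut along a level set of $v_\e$ is used in \cite{FI}, and in \cite{CVG} to pass to the limit in terms of indefinite sign. The slicing argument is that of \cite{AT,CC23}.

\begin{proposition}\label{prop:comp}
Let $(u_\e,v_\e)\in X$, and suppose that $\int_\Om a_\e(v_\e)|e(u_\e)|^2dx+\SSS_\e(v_\e)$ is bounded. Then $v_\e\to1$ in measure. Along a subsequence there are a Caccioppoli partition $(P_j)$ of $\Om$, rigid motions $w^j_\e$ and $u\in GSBD^2(\Om)$ such that $u_\e-w^j_\e\to u$ a.e. in $P_j$, and
\begin{equation}\label{weak}
\sqrt{a_\e(v_\e)}\,e(u_\e)\wto e(u)\ \text{ in }L^2,\qquad \gamma\,\HH^{n-1}(J^D_u)\le\liminf_{\e\to0}\SSS_\e(v_\e).
\end{equation}
If $u_\e$ converges in measure, then $u$ can be taken to be its limit.
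\end{proposition}

\begin{proof}
Since $\int_\Om W(v_\e)\le C\e$, we have $v_\e\to1$ in measure, and we may assume that this holds a.e. Fix a ball $B\supset\overline\Om$. Extend $u_\e$ by $u_0$, and $v_\e$ by $1$, to $B\setminus\Om$.

\step{one}{the bulk part}
We have $\SSS_\e(v_\e)\ge2\int\sqrt{W(v_\e)}|\nabla v_\e|$. By the coarea formula there are $\lambda_\e\in(\frac14,\frac12)$ such that the sets $A_\e:=\{v_\e>\lambda_\e\}$ have bounded perimeter in $B$. The functions $\bar u_\e:=u_\e1_{A_\e}$ have strains bounded in $L^2(B)$ and jump sets of bounded measure. Theorem \ref{thm:comp} provides $(P_j)$, $w^j_\e$ and $u$.

If $P_j$ meets $B\setminus\Om$ in a set of positive measure, then $w^j_\e$ converges. By \eqref{diverge} this happens for only one index, say $j=1$. After adding a rigid motion to $u$ on $P_1$, we may take $w^1_\e=0$, so that $u=u_0$ outside $\Om$. For the same reason, if $u_\e$ converges in measure, then $P_1$ is the only piece.

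Since $1_{A_\e}\to1$ a.e., we get $u_\e-w_\e^j\to u$ a.e. in $P_j$. Next, write
\[
\sqrt{a_\e(v_\e)}\,e(u_\e)=\sqrt{a_\e(v_\e)}\,e(\bar u_\e)+\sqrt{a_\e(v_\e)}\,e(u_\e)1_{\Om\setminus A_\e}.
\]
The first term converges weakly to $e(u)$. The second is bounded in $L^2$ and lives on sets of vanishing measure, so it converges weakly to $0$.

\step{two}{the surface part}
Let $\Om':=B\setminus(\partial\Om\setminus\partial_D\Om)$. Then $u_\e$ and $v_\e$ are $H^1$ in $\Om'$, and $J_u\cap\Om'=J_u^D$ up to a null set. Fix an open set $O\subset\Om'$ and $\delta>0$. Fix also a unit vector $\xi$ that satisfies \eqref{diverge} and such that $[u]\cdot\xi\neq0$ $\HH^{n-1}$-a.e. on $J_u$. Almost every $\xi$ has these properties.

For $y\in\xi^\perp$, denote by $\hat u_\e,\hat u,\hat v_\e$ the restrictions of $u_\e\cdot\xi$, $u\cdot\xi$, $v_\e$ to the line $y+\R\xi$, and let $O_y$ be the section of $O$. Each $w^j_\e\cdot\xi$ is constant on this line. We claim that for a.e. $y$
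\begin{equation}\label{slice}
\liminf_{\e\to0}\int_{O_y}\Big(\frac{W(\hat v_\e)}\e+\e|\hat v_\e'|^2+\delta\,a_\e(\hat v_\e)|\hat u_\e'|^2\Big)\ge\gamma\,\#(J_{\hat u}\cap O_y).
\end{equation}

Pass to a subsequence along which the left side is a finite limit. Let $I\subset O_y$ be an open interval containing a jump point of $\hat u$. Then $\inf_I\hat v_\e\to0$. Otherwise $\hat u_\e'$ would be bounded in $L^2(I)$ along a further subsequence, and the oscillation of $\hat u_\e$ on $I$ would be bounded. By \eqref{diverge}, almost all of $I$ would then lie in a single $P_j$, and $\hat u$ would belong to $H^1(I)$, a contradiction.

Since $\hat v_\e\to1$ a.e., in any neighbourhood of the jump point $\hat v_\e$ goes from nearly $1$ to nearly $0$ and back. By Young's inequality this costs at least $4\int_0^1\sqrt W-o(1)$, which proves \eqref{slice}.

Integrate in $y$, use Fatou's lemma and the slicing of $J_u$ \cite[Theorem 8.1]{DM}, and let $\delta\to0$. We obtain
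\[
\liminf_{\e\to0}\int_O\Big(\frac{W(v_\e)}\e+\e|\nabla v_\e|^2\Big)dx\ge\gamma\int_{J_u\cap O}|\nu\cdot\xi|\,d\HH^{n-1}.
\]
The left side is superadditive on disjoint open sets. Taking the supremum over a countable dense set of directions, by \cite[Lemma 2.35]{AFP}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma} a)]
Pass to a subsequence attaining the lower limit. By \eqref{coerc}, Proposition \ref{prop:comp} applies. Put $p_\e:=\sqrt{a_\e(v_\e)}\,e(u_\e)$. Then
\begin{equation}\label{split}
\LL_\e(u_\e,v_\e,\phi_u)=\int_\Om\Big(\tfrac12\C p_\e\cdot p_\e+\frac{c_\e(v_\e)}{\sqrt{a_\e(v_\e)}}\,\PP p_\e\cdot\nabla\phi_u-\tfrac12b_\e(v_\e)\kappa\nabla\phi_u\cdot\nabla\phi_u\Big)dx+\SSS_\e(v_\e).
\end{equation}
The factors $c_\e(v_\e)/\sqrt{a_\e(v_\e)}$ and $b_\e(v_\e)$ are bounded and tend to $1$ in measure. By \eqref{weak}, the second and third terms converge, and the other two are lower semicontinuous. Hence
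\begin{equation}\label{liminf}
\liminf_{\e\to0}\F_\e(u_\e,v_\e)\ge\liminf_{\e\to0}\LL_\e(u_\e,v_\e,\phi_u)\ge\F(u).\qedhere
\end{equation}
\end{proof}

\section{Limsup inequality}\label{sec:sup}

We first bridge a regular crack by ligaments, so that its impermeable energy drops to the permeable one. We then approximate the bridged crack by phase fields, and conclude by density.

\subsection{Bridging a crack in $\Reg$}

Let $(u,K)\in\Reg$. Fix $h_0>0$ such that the sets $N_\Sigma:=\{\dist(\cdot,\Sigma)<h_0\}$, for the simplexes $\Sigma$ of $K$, have disjoint closures contained in $\Om$. When working near $\Sigma$ we use coordinates $x=(x',x_n)$ in which $\Sigma\subset\{x_n=0\}$, and we regard $\Sigma$ as a subset of $\R^{n-1}$. The halves $N_\Sigma^\pm:=N_\Sigma\cap\{\pm x_n>0\}$ are convex. Thus $u$ is Lipschitz on each of them, with traces $u^\pm$.

\begin{lemma}\label{lem:bridge}
For every $\delta\in(0,h_0)$ there is $(\tilde u,\tilde K)\in\Pol$ with the following properties.
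\begin{itemize}
\item[i)] $\tilde K\subset\{\dist(\cdot,K)<\delta\}$, and
\[
\|\tilde u-u\|_{L^2}+\|e(\tilde u)-e(u)\|_{L^2}+\HH^{n-1}(\tilde K\triangle K)\le\delta .
\]
\item[ii)] Each simplex $\Sigma$ contains a set $\Sigma_0$ with $\HH^{n-1}(\Sigma\setminus\Sigma_0)\le\delta$ such that, for all $\phi\in\Phi(\tilde K)$ and $h\in(\delta,h_0)$,
\begin{equation}\label{conduct}
\int_{\Sigma_0}|\phi(x',h)-\phi(x',-h)|^2dx'\le C(n)\,h\int_\Om|\nabla\phi|^2dx .
\end{equation}
\item[iii)] If $[u]\cdot\nu\ge0$ on $K$, then $[\tilde u]\cdot\nu\ge0$ on $\tilde K$.
\end{itemize}
\end{lemma}

\begin{proof}
All changes take place inside the sets $N_\Sigma$, so we describe them for one simplex. We will choose a ratio $\rho$ and then a length $\ell<\delta$. Constants $C$ do not depend on $\rho$ or $\ell$.

\step{one}{a transversal jump}
Let $\omega(x):=1_{\{x_n>0\}}\big(\dist(x',\R^{n-1}\setminus\Sigma)-\lambda x_n\big)^+$, with $\lambda$ so large that $\omega$ is supported in $N_\Sigma$. This function is Lipschitz off $\Sigma$, and its jump is positive in the interior of $\Sigma$.

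For different $\beta>0$, the sets of interior points of $\Sigma$ where $[u+\beta\omega e_n]\cdot e_n=0$ are disjoint. Hence all but countably many of them are null. Replacing $u$ by $u+\beta\omega e_n$ with $\beta$ small, we may assume that $[u]\cdot e_n\ne0$ a.e. on $\Sigma$. In case iii) we then have $[u]\cdot e_n>0$ in the interior of $\Sigma$.

Choose a compact set $\Sigma'$ in the interior of $\Sigma$ on which $[u]\cdot e_n\neq0$, with $\HH^{n-1}(\Sigma\setminus\Sigma')\le\delta$. Tile $\R^{n-1}$ by cubes of side $2\ell$, and let $\Sigma_0$ be the union of the cubes $q$ that meet $\Sigma'$. For small $\ell$ these cubes lie in the interior of $\Sigma$, and their number is at most $C\ell^{1-n}$. On them
\[
|[u]\cdot e_n|\ge\sigma|[u]|>0,
\]
where $\sigma\in(0,1)$ is independent of $\ell$. We modify $u$ in each open cube $Q:=q\times(-\ell,\ell)$.

Fix one such cube, and put the origin at its centre. Let $p^\pm:=u^\pm(0)$. Take a cut-off $\theta\in C_c^\infty(B_\ell;[0,1])$ with $\theta=1$ on $B_{\ell/2}$ and $|\nabla\theta|\le4/\ell$. In $Q\cap\{\pm x_n>0\}$ replace $u$ by $(1-\theta)u+\theta p^\pm$. Since $|u-p^\pm|\le C\ell$ there, the gradient remains bounded by $C$. The new jump is a convex combination of $[u]$ and $[u](0)$, so the condition in iii) is preserved. In $B_{\ell/2}$ the displacement now takes only the values $p^+$ and $p^-$.

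\step{two}{the ligament}
Write $p^+-p^-=\alpha\zeta$, where $\alpha\in\R$, $|\zeta|=1$ and $\zeta\cdot e_n\ge\sigma$. In case iii), $\alpha>0$. Complete $\zeta$ to an orthonormal basis $\xi_1,\dots,\xi_{n-1},\zeta$, and introduce coordinates $(y,s)\in\R^{n-1}\times\R$ by
\[
x=r\Big(\sum_{i<n}y_i\xi_i+s\zeta\Big),\qquad r:=\rho\ell .
\]
Set $\Lambda:=n/\sigma$, $\Lambda':=1+3\Lambda/\sigma$ and $t:=\sqrt\ell<1$. We require $\rho\le1/(4\Lambda')$. Consider the prism and the slab
\[
R:=\{|y|_\infty<1,\ |s|<\Lambda\},\qquad T:=\{|y|_\infty<1,\ |s|<t\}.
\]
Then $\overline R\subset B_{2\Lambda r}\subset B_{\ell/2}$. Moreover,
\begin{equation}\label{height}
\pm x_n\ge r\big(\sigma|s|-\sqrt{n-1}\big)\qquad\text{if }|y|_\infty\le1\text{ and }\pm s\ge0 .
\end{equation}
In particular the end $\{s=\Lambda\}$ of $R$ lies strictly above $\Sigma$, and the end $\{s=-\Lambda\}$ lies strictly below it.

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,-\frac12]$ and $\chi=1$ on $[\frac12,\infty)$. Outside $R$ let $\tilde u$ be the function from Step one. In $R$ define
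\[
\tilde u:=\begin{cases}
p^+&\text{if }s>t,\\
p^-+\alpha\big(\chi(y_1)\,\zeta-s\,\chi'(y_1)\,\xi_1\big)&\text{if }|s|<t,\\
p^-&\text{if }s<-t .
\end{cases}
\]
The middle line is the Euler--Bernoulli displacement of a bent beam. The function $\tilde u$ is continuous across the two ends of $R$. It is also continuous across $\{s=t,\ y_1>\frac12\}$ and across $\{s=-t,\ y_1<-\frac12\}$.

We obtain $\tilde K$ from $K$ by removing $K\cap R$ and adding the three sets
\[
\{|y|_\infty=1,\ |s|\le\Lambda\},\qquad \overline R\cap\{s=t,\ y_1\le\tfrac12\},\qquad \overline R\cap\{s=-t,\ y_1\ge-\tfrac12\}.
\]
Doing this in every cube gives $(\tilde u,\tilde K)\in\Pol$.

On the second and third sets, the normal jumps are $\alpha(1-\chi)$ and $\alpha\chi$. On a lateral face $\{y_i=\pm1\}$, both traces have $\xi_i$-component equal to $p^-\cdot\xi_i$, because $\chi'(\pm1)=0$. So the normal jump vanishes there. This proves iii).

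\step{three}{surface and elastic cost}
Each cube changes the crack by an area of at most $C\Lambda r^{n-1}$. Hence
\[
\HH^{n-1}(\tilde K\triangle K)\le C\Lambda\rho^{n-1},
\]
and we now fix $\rho$ so that this is less than $\delta/2$. In $T$ we have
\[
\nabla\tilde u=\frac\alpha r\Big(\chi'\,(\zeta\otimes\xi_1-\xi_1\otimes\zeta)-s\chi''\,\xi_1\otimes\xi_1\Big),
\qquad e(\tilde u)=-\frac{\alpha s}r\chi''\,\xi_1\otimes\xi_1 .
\]
Thus $\int_T|e(\tilde u)|^2\le Ct^3r^{n-2}$, and the sum over all cubes is at most $Ct^3/\ell=C\sqrt\ell$. Outside the slabs $e(\tilde u)$ is bounded by $C$, and $\tilde u$ is bounded by $C$ everywhere. The cubes $Q$ have total volume at most $C\ell$. So i) holds for small $\ell$.

\step{four}{conduction}
Define
\begin{align*}
Y^\pm&:=Q\cap\{\pm x_n>2\Lambda r\},\\
Z^\pm&:=\{|y|_\infty<1,\ \pm y_1>\tfrac12,\ -t<\pm s<\Lambda'\}.
\end{align*}
By the choice of $\rho$, the columns $Z^\pm$ lie in $B_{\ell/2}$. By \eqref{height}, the five open convex sets
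\[
Y^+,\quad Z^+,\quad T,\quad Z^-,\quad Y^-
\]
are contained in $Q\setminus\tilde K$. Again by \eqref{height}, the part of $Z^\pm$ where $\pm s>\Lambda'-1$ lies in $Y^\pm$. Hence two consecutive sets of the list overlap in measure at least $tr^n/2$.

Let $\phi\in\Phi(\tilde K)$, and denote by $\phi_A$ its mean over $A$. On a bounded convex open set $A$ we have the Poincar\'e inequality $\int_A|\phi-\phi_A|^2\le(\operatorname{diam}A)^2\int_A|\nabla\phi|^2$, see \cite{Beb}. For consecutive sets $A,A'$ this gives
\[
|\phi_A-\phi_{A'}|^2\le\frac2{|A\cap A'|}\Big(\int_A|\phi-\phi_A|^2+\int_{A'}|\phi-\phi_{A'}|^2\Big)\le\frac{C(n)\,\ell^2}{t\,r^n}\int_Q|\nabla\phi|^2 .
\]
The boxes $Y^\pm$ have sides between $\ell/2$ and $2\ell$. The trace inequality on them reads
\[
\int_q|\phi(x',\pm\ell)-\phi_{Y^\pm}|^2dx'\le C(n)\,\ell\int_Q|\nabla\phi|^2 .
\]
Combining these estimates, and recalling that $t=\sqrt\ell$,
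\[
\int_q|\phi(x',\ell)-\phi(x',-\ell)|^2dx'\le C(n)\,\frac{\sqrt\ell}{\rho^n}\int_Q|\nabla\phi|^2 .
\]
Finally, for a.e. $x'\in q$ we have $|\phi(x',h)-\phi(x',\ell)|^2\le h\int_\ell^h|\partial_n\phi|^2dx_n$, and likewise below $\Sigma$. Sum over the cubes, and take $\ell$ so small that $\sqrt\ell\le\delta\rho^n$. This gives \eqref{conduct}.
\end{proof}

\begin{proposition}\label{prop:bridge}
Let $(u,K)\in\Reg$, and let $(u_j,K_j)$ be given by Lemma \ref{lem:bridge} with $\delta=2^{-j}$. Then
\[
\limsup_{j\to\infty}\G(u_j,K_j)\le\E(u)+\gamma\,\HH^{n-1}(K).
\]
\end{proposition}

\begin{proof}
Pass to a subsequence attaining the upper limit. Let $\phi_j\in\Phi(K_j)$ realize the supremum in $\G(u_j,K_j)$ up to $1/j$. Comparison with $\phi_0$ shows that $\nabla\phi_j$ is bounded in $L^2$.

For small $h>0$, the set $\Om_h:=\{x\in\Om:\dist(x,K)>h\}$ is a connected Lipschitz domain, and it misses $K_j$ for large $j$. By Poincar\'e's inequality and a diagonal argument, a subsequence of $\phi_j$ converges weakly in every $H^1(\Om_h)$ to some $\phi\in\Phi(K)$. Moreover $\nabla\phi_j\wto\nabla\phi$ in $L^2(\Om)$.

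The traces on $\Sigma\times\{\pm h\}$ converge strongly in $L^2$. Therefore \eqref{conduct} yields
\[
\int_\Sigma|\phi(x',h)-\phi(x',-h)|^2dx'\le Ch\qquad\text{for all }h\in(0,h_0).
\]
Now $\phi\in H^1(N^\pm_\Sigma)$. Letting $h\to0$, we see that its two traces agree on $\Sigma$. Hence $\phi\in H^1(\Om)$, that is, $\phi\in\Phi$.

Since $e(u_j)\to e(u)$ strongly and $H$ is concave in its second argument,
\[
\limsup_{j\to\infty}\int_\Om H(e(u_j),\nabla\phi_j)\,dx\le\int_\Om H(e(u),\nabla\phi)\,dx\le\E(u).
\]
As $\HH^{n-1}(K_j)\to\HH^{n-1}(K)$, the proof is complete.
\end{proof}

\subsection{Recovery sequence in $\Pol$}

Denote by $\F''(u)$ the $\Gamma$-upper limit of $\F_\e$ at $(u,1)$. For a fixed polyhedral crack, the usual profile of \cite{AT} suffices.

\begin{proposition}\label{prop:pf}
If $(u,K)\in\Pol$, then $\F''(u)\le\G(u,K)$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Solving $f'=\sqrt{W(f)+\delta'}$ with $\delta'>0$ small gives $\tau>0$ and $f\in C^1([0,\tau])$ such that
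\[
f(0)=0,\qquad f(\tau)=1,\qquad f'>0,\qquad 2\int_0^\tau\big(W(f)+|f'|^2\big)\le\gamma+\delta .
\]
Extend $f$ by $0$ on the left and by $1$ on the right. Let $d:=\dist(\cdot,K)$, choose $h=h_\e$ with $\eta_\e\ll h\ll\e$, and set
\begin{equation}\label{profile}
v_\e:=f\Big(\frac{d-h}\e\Big),\qquad u_\e:=\min\Big\{1,\Big(\frac{2d}h-1\Big)^+\Big\}\,u .
\end{equation}
For small $\e$ we have $(u_\e,v_\e)\in X$, and $(u_\e,v_\e)\to(u,1)$ in measure. Since $K$ is polyhedral, $|\{d<r\}|=2r\HH^{n-1}(K)+o(r)$. It follows that
\begin{equation}\label{surf}
\limsup_{\e\to0}\SSS_\e(v_\e)\le(\gamma+\delta)\,\HH^{n-1}(K).
\end{equation}

Let $B_\e:=\{d\le h+\tau\e\}$. Assumption \ref{ass} 2) gives $H_\e(v,M,g)\le Ca_\e(v)|M|^2$ for all $g$. So the maximizing potential $\phi_\e$ satisfies
\[
\int_{B_\e}H_\e(v_\e,e(u_\e),\nabla\phi_\e)\,dx\le C\Big(\frac{\eta_\e}h+\e\Big)\to0 .
\]
Outside $B_\e$ we have $u_\e=u$ and $v_\e=1$. Comparison with $\phi_0$ then shows that $1_{\Om\setminus B_\e}\nabla\phi_\e$ is bounded in $L^2$.

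Subtract suitable constants from $\phi_\e$ on those components of $\overline\Om\setminus K$ that do not meet $\partial_E\Om$. Then any subsequence has a further subsequence converging weakly in $H^1_{loc}(\overline\Om\setminus K)$ to some $\phi\in\Phi(K)$. By concavity and Assumption \ref{ass} 3), along it
\[
\limsup_{\e\to0}\int_{\Om\setminus B_\e}H_\e(1,e(u),\nabla\phi_\e)\,dx\le\int_{\Om\setminus K}H(e(u),\nabla\phi)\,dx .
\]
Together with \eqref{surf}, this gives $\F''(u)\le\G(u,K)+\delta\HH^{n-1}(K)$. Let $\delta\to0$.
\end{proof}

\subsection{Recovery sequence for $u\in GSBD^2(\Om)$}

\begin{proof}[Proof of Theorem \ref{thm:gamma} b) and of Theorem \ref{thm:relax}]
Let $u\in GSBD^2(\Om)$. Apply Proposition \ref{prop:bridge} to each of the approximants given by Theorem \ref{thm:dens}, and take a diagonal sequence. We obtain $(u_j,K_j)\in\Pol$ with
\begin{equation}\label{diag}
u_j\to u\text{ in measure},\qquad e(u_j)\to e(u)\text{ in }L^2,\qquad\limsup_{j\to\infty}\G(u_j,K_j)\le\F(u).
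\end{equation}
The $\Gamma$-upper limit is lower semicontinuous. By Proposition \ref{prop:pf},
\[
\F''(u)\le\liminf_{j\to\infty}\F''(u_j)\le\liminf_{j\to\infty}\G(u_j,K_j)\le\F(u).
\]
This completes the proof of Theorem \ref{thm:gamma}.

Being a $\Gamma$-limit, $\F$ is lower semicontinuous for the convergence in measure. With \eqref{GF} this proves Theorem \ref{thm:relax} a). Part b) follows from a) and \eqref{diag}. For c), use the sequence of Proposition \ref{prop:bridge} and Lemma \ref{lem:bridge} i) and iii).
\end{proof}

\section{Compactness result and minimum problem}\label{sec:min}

\begin{proof}[Proof of Theorem \ref{thm:min}]
\step{one}{existence for fixed $\e$}
Since $a_\e\ge\eta_\e>0$, estimate \eqref{coerc} and Korn's inequality bound minimizing sequences in $H^1\times H^1$. For each $\phi$, the functional $\LL_\e(\cdot,\cdot,\phi)$ is sequentially weakly lower semicontinuous on $X$. So is the supremum $\F_\e$, and a minimizer exists.

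\step{two}{convergence of minima}
Theorem \ref{thm:gamma} b) gives $\limsup\min\F_\e\le\inf\F<\infty$. Hence Proposition \ref{prop:comp} applies to any subsequence of minimizers, and yields a limit $u$. The proof of \eqref{liminf} used only \eqref{weak} and $v_\e\to1$. Therefore
\[
\F(u)\le\liminf_{\e\to0}\LL_\e(u_\e,v_\e,\phi_u)\le\limsup_{\e\to0}\F_\e(u_\e,v_\e)\le\inf\F .
\]
Thus $u$ minimizes $\F$, and both $\LL_\e(u_\e,v_\e,\phi_u)$ and $\min\F_\e$ converge to $\F(u)$. Theorem \ref{thm:relax} gives $\inf\G=\min\F$.

\step{three}{convergence of the fields}
Since the sum in \eqref{split} converges to $\F(u)$, each of its two lower semicontinuous terms converges. This gives $\SSS_\e(v_\e)\to\gamma\HH^{n-1}(J^D_u)$, and $p_\e\to e(u)$ strongly in $L^2$. Since $\phi_\e$ maximizes a quadratic functional on the affine space $\Phi$,
\[
\frac12\int_\Om b_\e(v_\e)\,\kappa\nabla(\phi_\e-\phi_u)\cdot\nabla(\phi_\e-\phi_u)\,dx=\F_\e(u_\e,v_\e)-\LL_\e(u_\e,v_\e,\phi_u)\to0 .
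\]
The remaining assertions follow, because $b_\e(v_\e)$ and $c_\e(v_\e)/\sqrt{a_\e(v_\e)}$ are bounded and tend to $1$ in measure.
\end{proof}

\section{Selected applications}\label{sec:app}

\subsection{Local minimizers and intermediate crack-face laws}

Call $(u,K)$ a local minimizer of $\G$ if $\G(u,K)\le\G(u',K')$ for all configurations with $u'$ close enough to $u$ in measure.

\begin{corollary}
If $(u,K)$ is a local minimizer of $\G$, then the supremum over $\Phi(K)$ is attained by $\phi_u\in H^1(\Om)$. In other words, the crack carries no voltage.
\end{corollary}

\begin{proof}
Theorem \ref{thm:relax} b) gives $\G(u,K)\le\F(u)$. So equality holds in \eqref{GF}, and hence in both its bulk and its surface parts.
\end{proof}

An intermediate law subtracts from the enthalpy a term $\int_K\psi([u],[\phi],\nu)\,d\HH^{n-1}$, where $\psi\ge0$ and $\psi(\cdot,0,\cdot)=0$. An example is the energetically consistent law of \cite{Landis}, in which $\psi=\kappa_0[\phi]^2/(2[u]\cdot\nu)$ on open faces. On $\Pol$, any such energy lies between $\F$ and $\G$. Hence Theorem \ref{thm:relax} holds for it as well. By part c), at regular cracks the conclusion persists under the non-interpenetration constraint.

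\subsection{A bar under tension and voltage}

Let $\Om=\omega\times(0,1)$, where $\omega\subset\R^{n-1}$ is open, convex and of unit measure. Let $\partial_D\Om=\partial_E\Om=\omega\times\{0,1\}$, $u_0=Ux_ne_n$ and $\phi_0=Vx_n$. Take $\C$ and $\kappa$ equal to the identity, and $\PP=0$.

The intact bar has energy $\G=(U^2-V^2)/2$. The bar cut into two relaxed pieces by a horizontal crack has $\G=\gamma$. Comparing these states predicts failure when $U^2>2\gamma+V^2$, so that the voltage appears to strengthen the bar. Minimizers of the phase-field energy do not behave in this way.

\begin{proposition}
In this setting,
\[
\lim_{\e\to0}\min\F_\e=\inf\G=\min\{U^2/2,\gamma\}-V^2/2 .
\]
If $U^2>2\gamma$ and $V\ne0$, then $\G$ has no minimizer.
\end{proposition}

\begin{proof}
Here $\F(u)=\frac12\int_\Om|e(u)|^2+\gamma\HH^{n-1}(J^D_u)-V^2/2$. Almost every vertical line either meets $J^D_u$, or satisfies $\int_0^1|e_{nn}(u)|^2dx_n\ge U^2$. This bounds $\F$ from below by the stated value, which is attained by the intact bar or by the cut bar. Theorem \ref{thm:min} gives the first claim.

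Let $U^2>2\gamma$, and suppose that $(u,K)$ minimizes $\G$. By \eqref{GF}, $u$ minimizes $\F$. The argument above then forces $\HH^{n-1}(J_u^D)\ge1$ and $e(u)=0$. So $u$ is a rigid motion on each component of $\overline\Om\setminus K$. It equals $Ue_n$ on the components that meet $\omega\times\{1\}$, and $0$ on those that meet $\omega\times\{0\}$. Hence no component meets both bases.

The potential equal to $V$ on the components meeting $\omega\times\{1\}$, and to $0$ elsewhere, belongs to $\Phi(K)$ and has zero gradient. Thus $\G(u,K)\ge\gamma$. For $V\ne0$ this exceeds $\inf\G$, a contradiction.
\end{proof}

\subsection{Anti-plane shear}

Let $\Om\subset\R^2$ be a bounded connected Lipschitz open set, with $\partial_D\Om=\partial_E\Om=\partial\Om$. The displacement $u$ is now scalar, and
\[
H(p,g):=\tfrac12\mu|p|^2+\beta\,p\cdot g-\tfrac12\kappa|g|^2,
\]
with constants $\mu,\kappa>0$ and $\beta\in\R$. We use the same formula when $p$ and $g$ are scalars. The impermeable phase-field energy is
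\[
\F_\e^{\rm ap}(u,v):=\max_{\phi\in\Phi}\int_\Om(v^2+\eta_\e)H(\nabla u,\nabla\phi)\,dx+\SSS_\e(v),
\]
on the scalar version of $X$.

\begin{theorem}\label{thm:ap}
Let $K\subset\Om$ be a finite union of disjoint closed segments. Let $u\in W^{1,\infty}(\Om\setminus K)$ satisfy $u=u_0$ on $\partial\Om$ and $[u]\neq0$ a.e. on $K$. Then the $\Gamma$-limit of $\F^{\rm ap}_\e$ at $(u,1)$, for the convergence in measure, exists and equals
\begin{equation}\label{aplimit}
\max\Big\{\int_{\Om\setminus K}H(\nabla u,\nabla\phi)\,dx:\ \phi\in\Phi(K),\ H([u],[\phi])\ge0\text{ a.e. on }K\Big\}+\gamma\,\HH^1(K).
\end{equation}
\end{theorem}

The constraint reads $|\kappa[\phi]-\beta[u]|\le\sqrt{\mu\kappa+\beta^2}\,|[u]|$. The permeable law would replace it by $[\phi]=0$, and the impermeable law would drop it. We do not identify the anti-plane limit at less regular displacements.

The upper bound uses a thin soft layer across which $u$ is interpolated, with a parameter that is optimized at the end, as in \cite{DMI,FI,CVG}. Here that parameter is the conductance of the layer, and it acts as a Lagrange multiplier for the constraint.

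\begin{proof}
We have $H(p,g)=\frac12(\mu+\beta^2/\kappa)|p|^2-\frac\kappa2|g-\frac\beta\kappa p|^2$. Take $\phi-\frac\beta\kappa u$ as the new potential, change its datum accordingly, and rescale both fields. This reduces the problem to
\[
H(p,g)=|p|^2-|g|^2,\qquad\text{with the constraint }|[\phi]|\le|[u]| .
\]
The constraint defines a nonempty closed convex set, so the maximum in \eqref{aplimit} exists. We write $a_\e:=v_\e^2+\eta_\e$. Near a segment $\Sigma=I\times\{0\}$ we use the notation of Section \ref{sec:sup}. Jumps are extended by zero outside $I$. Then $[u]$ is Lipschitz on $\R$, and $[\phi]\in H^{1/2}(\R)$ for $\phi\in\Phi(K)$.

\step{one}{a dense class of potentials}
We claim that the functions
\begin{equation}\label{class}
\phi=\psi+su,\qquad\psi\in\Phi,\quad s\text{ Lipschitz with compact support in }\Om,\quad|s|\le1,
\end{equation}
are $H^1(\Om\setminus K)$-dense among the potentials that satisfy the constraint.

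Let $\phi$ be such a potential. As $\delta\to0$, the functions $\operatorname{sign}[\phi]\,(|[\phi]|-\delta)^+$ converge to $[\phi]$ in $H^{1/2}(\R)$. Mollifying them at a small enough scale gives smooth functions $k$, close to $[\phi]$ in $H^{1/2}(\R)$, with $|k|\le(|[u]|-\delta/2)^+$. Hence $k=s[u]$ for a Lipschitz function $s$ with $|s|\le1$. We extend $s$ with the same bound and with compact support in $N_\Sigma$.

Add to $\phi$, on $N_\Sigma^+$, a small $H^1$ function that has trace $k-[\phi]$ on $\{x_2=0\}$ and vanishes near the rest of $\partial N^+_\Sigma$. After doing this for each segment, the new potential has the same jump as $su$. So it has the form \eqref{class}.

\step{two}{lower bound}
Let $(u_\e,v_\e)\to(u,1)$ in measure, with bounded energy. Test with $\phi_0$, and apply Proposition \ref{prop:comp} to the vector fields $(u_\e,0)$. Along a subsequence,
\[
p_\e:=\sqrt{a_\e}\,\nabla u_\e\wto\nabla u\ \text{ in }L^2,\qquad\liminf_{\e\to0}\SSS_\e(v_\e)\ge\gamma\,\HH^1(K).
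\]
Let $\phi$ be as in \eqref{class}, and let $\vartheta:\R\to\R$ be the truncation at the levels $\pm(\|u\|_\infty+1)$. Put $\phi_\e:=\psi+s\,\vartheta(u_\e)\in\Phi$. Then $\sqrt{a_\e}\nabla\phi_\e=s_\e p_\e+g_\e$, where
\[
s_\e:=s\,\vartheta'(u_\e)\to s\ \text{ in measure},\qquad g_\e:=\sqrt{a_\e}\big(\nabla\psi+\vartheta(u_\e)\nabla s\big)\to\nabla\psi+u\nabla s\ \text{ in }L^2 .
\]
Consequently
\[
\int_\Om a_\e\big(|\nabla u_\e|^2-|\nabla\phi_\e|^2\big)dx=\int_\Om\big((1-s_\e^2)|p_\e|^2-2s_\e p_\e\cdot g_\e-|g_\e|^2\big)dx .
\]
Since $|s_\e|\le1$, the right side is convex in $p_\e$. Its lower limit is therefore at least $\int(|\nabla u|^2-|\nabla\phi|^2)$. By Step one, the $\Gamma$-lower limit is at least \eqref{aplimit}.

\step{three}{a layer of given conductance}
For a Lipschitz function $m:\overline\Om\to(0,\infty)$ and $\phi\in\Phi(K)$, set
\[
\Theta(m,\phi):=\int_{\Om\setminus K}\big(|\nabla u|^2-|\nabla\phi|^2\big)dx+\int_Km\big([u]^2-[\phi]^2\big)d\HH^1 .
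\]
We show that the $\Gamma$-upper limit is at most $\sup_{\phi}\Theta(m,\phi)+\gamma\HH^1(K)$.

Choose $h=h_\e$ with $\eta_\e+\e^2\ll h\ll\e$. With $f$ and $d$ as in \eqref{profile}, let
\[
v_\e:=\max\Big\{f\Big(\frac{d-h}\e\Big),\sqrt{2hm}\Big\},\qquad
u_\e:=u-\tfrac12[u](x_1)\operatorname{sign}(x_2)\Big(1-\frac{|x_2|}h\Big)^+ .
\]
The second formula is used near each segment, and $u_\e:=u$ elsewhere. The function $u_\e$ is Lipschitz in $\Om$. The function $v_\e$ differs from the one in \eqref{profile} only on a set of measure $O(h+\e\sqrt h)=o(\e)$, where its gradient is $O(\sqrt h)$. So \eqref{surf} still holds.

In $I\times(-h,h)$ we have $a_\e=2hm\,(1+o(1))$ and $\nabla u_\e=[u]e_2/(2h)+O(1)$. Hence
\begin{equation}\label{aplayer}
\int_\Om a_\e|\nabla u_\e|^2dx\to\int_{\Om\setminus K}|\nabla u|^2dx+\int_Km[u]^2d\HH^1 .
\end{equation}

The maximizing potential $\phi_\e$ minimizes $\int a_\e|\nabla\phi|^2$ over $\Phi$. So any subsequence has a further subsequence converging weakly in $H^1_{loc}(\overline\Om\setminus K)$ to some $\phi\in\Phi(K)$.

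For $x_1\in I$ and $h<|x_2|<h+\tau\e$, we have $a_\e\ge c\,\big(h+(|x_2|-h)^2/\e^2\big)$ with $c>0$. This range contributes $O(\e/\sqrt h)=o(1)$ to $\int dx_2/a_\e$. Thus, for fixed $\varrho\in(0,h_0)$ and uniformly in $x_1\in I$,
\[
\int_{-\varrho}^\varrho\frac{dx_2}{a_\e}\le\frac1{m(x_1,0)}+2\varrho+o(1).
\]
The Cauchy--Schwarz inequality on vertical segments now gives
\[
\liminf_{\e\to0}\int_\Om a_\e|\nabla\phi_\e|^2dx\ge\int_{\{d>\varrho\}}|\nabla\phi|^2dx+\sum_\Sigma\int_I\frac{|\phi(x_1,\varrho)-\phi(x_1,-\varrho)|^2}{1/m(x_1,0)+2\varrho}\,dx_1 .
\]
Let $\varrho\to0$, and combine the result with \eqref{aplayer} and \eqref{surf}. Since $\delta$ in \eqref{surf} is arbitrary, the claim follows.

\step{four}{choice of $m$}
The datum $\phi_0$ has no jump. Hence the supremum of $\Theta(m,\cdot)$, and the maximum in \eqref{aplimit}, are unchanged if $\phi$ is restricted to
\[
\big\{\phi\in\Phi(K):\|\nabla\phi\|_{L^2}\le\|\nabla\phi_0\|_{L^2}\big\}.
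\]
This set is convex and weakly compact in $H^1(\Om\setminus K)$. The function $\Theta$ is concave and weakly upper semicontinuous in $\phi$, and it is affine and continuous in $m$. By Sion's minimax theorem \cite{Sion},
\[
\inf_m\sup_\phi\Theta(m,\phi)=\sup_\phi\inf_m\Theta(m,\phi).
\]
The inner infimum on the right equals $\int(|\nabla u|^2-|\nabla\phi|^2)$ if $|[\phi]|\le|[u]|$ a.e. on $K$, and it is $-\infty$ otherwise. So the $\Gamma$-upper limit is at most \eqref{aplimit}.
\end{proof}

\section{Appendix}

We state the two results on $GSBD^2$ used above. The first is \cite[Theorem 1.1]{CC23}. The assertion on directions is proved in Section 2 of that paper.

\begin{theorem}[Compactness]\label{thm:comp}
Let $B$ be a ball. Let $u_k\in GSBD^2(B)$ be such that $\|e(u_k)\|_{L^2}+\HH^{n-1}(J_{u_k})$ is bounded. Along a subsequence there are a Caccioppoli partition $(P_j)$ of $B$, rigid motions $w^j_k$ and $u\in GSBD^2(B)$ such that $u_k-w_k^j\to u$ a.e. in $P_j$ and $e(u_k)\wto e(u)$ in $L^2$. Moreover, for a.e. unit vector $\xi$,
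\begin{equation}\label{diverge}
|(w^i_k-w^j_k)(x)\cdot\xi|\to\infty\qquad\text{for a.e. }x\in B\text{ and all }i\ne j .
\end{equation}
\end{theorem}

\begin{theorem}[Density]\label{thm:dens}
Let $\Om$, $\partial_D\Om$ and $u_0$ be as in Section 2.1. For every $u\in GSBD^2(\Om)$ there are $(u_k,K_k)\in\Reg$ such that
\[
u_k\to u\text{ in measure},\qquad e(u_k)\to e(u)\text{ in }L^2,\qquad\limsup_{k\to\infty}\HH^{n-1}(K_k)\le\HH^{n-1}(J^D_u).
\]
\end{theorem}

This is the usual combination of two density theorems; see also \cite[Theorem 3.6]{Fr}. Chambolle and Crismale \cite[Theorem 1.1 and proof of Theorem 5.5]{CC19} provide approximants in $SBV^2\cap L^\infty$ that equal $u_0$ near $\partial_D\Om$. The relative boundary of $\partial_D\Om$ is compact and $\HH^{n-1}$-null. Covering it by finitely many balls of small total perimeter, and setting the approximants equal to $u_0$ there, we may assume that they equal $u_0$ near $\overline{\partial_D\Om}$.

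The theorem of Cortesani and Toader \cite[Theorem 3.1]{CT} then makes the jump set polyhedral, with strong $L^2$ convergence of the functions and of their gradients. The simplexes can be taken pairwise disjoint and contained in $\Om$; see \cite[Lemma 5.2]{DFP} and \cite[Section 3]{CFI}. A fixed cut-off near $\overline{\partial_D\Om}$ restores the boundary datum.

\end{document}
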